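\documentclass[abstract=true,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[top=2cm,bottom=3.5cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\sig}{\mathcal{S}}
\newcommand{\code}{\mathcal{C}}
\newcommand{\app}{\mathcal{A}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lint}{\Lambda^{\mathrm{int}}}
\newcommand{\Lext}{\Lambda^{\mathrm{ext}}}

\begin{document}

\title{Phase Transitions in Rate Distortion Theory
       by Rounding and Coin Tossing}
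\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Let $\sig$ be the unit ball of a Besov or Sobolev space of smoothness $\tau$ that
  embeds compactly into $L^2(\Omega)$, where $\Omega \subset \R^d$ is a bounded Lipschitz
  domain. Grohs, Klotz and Voigtlaender proved that compression of $\sig$ undergoes a
  \emph{phase transition} at $s^\ast = \tau/d$. For $s < s^\ast$, all of $\sig$ can be
  stored in $R$ bits with error $\mathcal{O}(R^{-s})$. For $s > s^\ast$, every coding
  scheme achieves this error only on a null set of one fixed probability measure.

  We give a short proof of this theorem and of its quantitative form, for all
  parameters at once. The coding scheme rounds the wavelet coefficients to a single
  grid, and the measure is the law of a wavelet series with random signs.
  Each is analysed by one application of the exponential Markov inequality.
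  Unlike earlier proofs, the argument takes no estimate of entropy numbers as input.
\end{abstract}

\noindent\textbf{Keywords:}
Rate distortion theory, Phase transition, Besov spaces, Sobolev spaces,
Random wavelet series.

\smallskip
\noindent\textbf{MSC (2020) classification:} 41A46, 28C20, 68P30.

\section{Introduction}

Suppose that each signal in a bounded subset $\sig$ of a Banach space $\X$ is to be
stored in $R$ bits. For the classical smoothness classes, the smallest worst-case error
decays like a power $R^{-s^\ast}$. This leaves open how many signals are really that
hard to store. Grohs, Klotz and Voigtlaender \cite{GKV} gave an answer for Besov and
Sobolev balls: such a ball carries a probability measure, the same for all coding
schemes, under which almost no signal is compressed at a rate above $s^\ast$.
We give a short proof of their theorem, including the value of $s^\ast$.
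We first recall their terminology.

\subsection{A primer on codecs and compression rates}

An \emph{encoding/decoding pair of code-length $R \in \N$} consists of two maps
$E : \sig \to \{0,1\}^R$ and $D : \{0,1\}^R \to \X$.
Its \emph{distortion} is $\sup_{f \in \sig} \|f - D(E(f))\|_\X$.
Any nonempty set of at most $2^R$ points of $\X$ yields such a pair:
$D$ enumerates the points, and $E$ selects a nearest one.

A \emph{codec} is a sequence $\code = ((E_R,D_R))_{R \in \N}$ with one pair for each
code-length. The class $\sig$ \emph{admits the rate} $s \geq 0$ if some codec has
distortion $\mathcal{O}(R^{-s})$. The supremum of these rates is the
\emph{optimal compression rate} $s^\ast_\X(\sig)$.
The individual signals that a codec $\code$ compresses at rate $s$ form the set
\[
  \app^s(\code)
  := \Big\{ f \in \sig \,:\,
            \sup_{R \in \N} R^s \, \|f - D_R(E_R(f))\|_\X < \infty \Big\}.
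\]

\subsection{Our contributions}

\subsubsection{The phase transition}

\begin{defn}
  A Borel probability measure $\PP$ on $\sig$, with outer measure $\PP^\ast$,
  \emph{exhibits a compressibility phase transition} if
  \begin{itemize}
    \item for each $s < s^\ast_\X(\sig)$, some codec $\code$ satisfies
          $\PP(\app^s(\code)) = 1$, and
    \item for each $s > s^\ast_\X(\sig)$, every codec $\code$ satisfies
          $\PP^\ast(\app^s(\code)) = 0$.
  \end{itemize}
\end{defn}

The result that we reprove is \cite[Theorem~1.3]{GKV}.

\begin{thm}\label{thm:main}
  Let $\varnothing \neq \Omega \subset \R^d$ be open and bounded, and let $\sig$ be the
  closed unit ball of one of the following spaces of real-valued functions:
  \begin{itemize}
    \item $B^\tau_{p,q}(\Omega)$, where $p,q \in (0,\infty]$ and $\tau \in \R$; or
    \item $W^{\tau,p}(\Omega)$, where $p \in [1,\infty]$, $\tau \in \N$,
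          and $\Omega$ is a Lipschitz domain.
  \end{itemize}
  Assume $\tau > d \, (\frac1p - \frac12)_+$, and put $s^\ast := \tau/d$.
  Then $s^\ast_{L^2(\Omega)}(\sig) = s^\ast$, and some Borel probability measure $\PP$
  on $\sig$ exhibits a compressibility phase transition.
\end{thm}

\begin{proof}
  Propositions~\ref{prop:codec} and~\ref{prop:measure} verify the two hypotheses of
  Proposition~\ref{prop:criterion}, with $s_0 = s^\ast$.
\end{proof}

\subsubsection{Quantitative lower bounds}

The same measure satisfies the non-asymptotic bound of \cite[Theorem~1.5]{GKV}.

\begin{thm}\label{thm:quant}
  In the setting of Theorem~\ref{thm:main}, for each $s > s^\ast$ there are
  $c,\eps_0 > 0$ such that, for all $R \in \N$, all pairs $(E,D)$ of code-length $R$
  and all $\eps \in (0,\eps_0)$,
  \[
    \PP^\ast \big( \{ f \in \sig : \|f - D(E(f))\|_{L^2(\Omega)} \leq \eps \} \big)
    \leq 2^{R - c \, \eps^{-1/s}} .
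  \]
\end{thm}

\begin{proof}
  This is Equation~\eqref{eq:union}, applied to the measure of
  Proposition~\ref{prop:measure}.
\end{proof}

\begin{rem*}
  The lower bounds for quantized neural networks in \cite[Theorem~1.7]{GKV} use the
  measure only through Theorem~\ref{thm:main} and the small ball estimate
  \eqref{eq:smallball}. They therefore hold for our measure as well.
\end{rem*}

\subsubsection{What the proof uses}

We quote three textbook facts about function spaces, all stated in
Section~\ref{sub:wavelets}: the wavelet description of Besov spaces and, for the Sobolev
case, Bernstein's inequalities and Stein's extension theorem. None of them concerns
coding, entropy or measures. Everything else is proved here, and the core consists of
two elementary lemmas. One counts the integer points of a weighted $\ell^r$ ball, and
treats all wavelet scales in a single product. The other says that a ball of radius
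$\sqrt n/2$ contains few vertices of the cube $\{-1,1\}^n$.

\subsection{Related literature}

The proof in \cite{GKV} builds on an idea of Maiorov, Meir and Ratsaby \cite{MMR}.
Its measure is a product of normalized Lebesgue measures on finite-dimensional $\ell^p$
balls, and is estimated through the volumes of these balls. The codec comes from
Leopold's theorem on entropy numbers of weighted sequence spaces \cite{Leopold}.
A transfer theorem carries both to function spaces, and the Sobolev cases $p = 1$,
$1 < p < \infty$ and $p = \infty$ are treated separately.
From \cite{GKV} we keep the union bound of Section~\ref{sec:criterion}, the use of
interior and exterior wavelets, the damping factor $j^{-2/q}$, and the idea of testing
the measure on one scale at a time.

The closest later work is by Matt, Riegler and Voigtlaender \cite{MRV}, who generalize
and simplify the construction of the measure. They obtain a measure with optimal small
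ball exponent on every subset of a quasi-Banach space that contains
$\sum_n f_n/(C n^\alpha)$, for fixed $C$ and $\alpha$, whenever it contains all $f_n$.
Their threshold is expressed through the covering numbers of the set.
To deduce Theorem~\ref{thm:main} from it, one must therefore supply matching upper and
lower bounds for the entropy of Besov and Sobolev balls \cite{BS,ET}.
These bounds already contain the identity $s^\ast_{L^2(\Omega)}(\sig) = \tau/d$, and
their usual proof combines a decomposition of the function space with the entropy
numbers of the embeddings $\ell^p_n \to \ell^2_n$, see \cite{Schuett}, and a
distribution of the bits over the scales. Our argument is far less general than
\cite{MRV}. In return it needs neither entropy bound, and it produces the exponent
$\tau/d$ together with an explicit measure.

The devices that we use are classical. Bounding entropy by quantizing wavelet
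coefficients is the method of \cite{Donoho,BM,CDDD,KP}. Counting lattice points in
$\ell^r$ balls with a generating function is taken from \cite{MO,EOR}.
Lower bounds from sums of localized functions with arbitrary signs go back to
Kolmogorov and Tikhomirov \cite{KT}, and Lemma~\ref{lem:coins} is a form of Chernoff's
bound for the size of a Hamming ball. A Haar series with random signs is used for a
different information-theoretic question in \cite{DPG}.
Our contribution is the short route to Theorem~\ref{thm:main} that results from
combining these devices.

\subsection{Outline}

Section~\ref{sec:criterion} reduces the phase transition to the construction of codecs
and of a measure. Section~\ref{sec:lemmas} contains the two lemmas, and
Section~\ref{sec:balls} applies them to wavelet coefficients. This completes the proof.
Appendix~\ref{sec:endpoint}, which the theorems above do not need, shows that the rate
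$s^\ast$ itself is attained.

\subsection{Notation}

We write $t_+ := \max\{t,0\}$ and $1/\infty := 0$, and $\ball(g,\eps)$ is the closed
ball of radius $\eps$ around $g$. The constants hidden in $\lesssim$ and $\gtrsim$ may
depend on $\Omega,d,\tau,p,q$, on the wavelets and on the rates under consideration,
but not on the signal, the scale, $R$ or $\eps$.
As in \cite{GKV}, a Borel measure on $\sig \subset \X$ is a measure on the sets
$\sig \cap A$ with $A \subset \X$ Borel.

Let $\Delta_j$, $j \geq 0$, be the inhomogeneous Littlewood--Paley operators.
The space $B^\tau_{p,q}(\R^d)$ has the quasi-norm
$\| (2^{j\tau} \|\Delta_j g\|_{L^p})_{j \geq 0} \|_{\ell^q}$.
The space $B^\tau_{p,q}(\Omega)$ consists of the restrictions of its elements to
$\Omega$, and its quasi-norm is the infimum over all extensions.
Finally, $\|f\|_{W^{\tau,p}} := \max_{|\beta| \leq \tau} \|\partial^\beta f\|_{L^p}$.

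\section{A general criterion for phase transitions}\label{sec:criterion}

The following union bound is the argument of \cite[Section~2.1]{GKV}.

\begin{prop}\label{prop:criterion}
  Let $\PP$ be a Borel probability measure on $\sig \subset \X$, and let $s_0 > 0$.
  Assume that
  \begin{enumerate}[label=(\roman*)]
    \item $\sig$ admits every rate $s < s_0$;
    \item for every $s > s_0$ there are $c,\eps_0 > 0$ with
          \begin{equation}\label{eq:smallball}
            \PP\big(\sig \cap \ball(g,\eps)\big) \leq 2^{-c\,\eps^{-1/s}}
            \qquad \forall \, g \in \X \text{ and } \eps \in (0,\eps_0).
          \end{equation}
  \end{enumerate}
  Then $s^\ast_\X(\sig) = s_0$, and $\PP$ exhibits a compressibility phase transition.
  Moreover, with $s,c,\eps_0$ as in (ii), every pair $(E,D)$ of code-length $R$
  satisfies
  \begin{equation}\label{eq:union}
    \PP^\ast \big( \{ f \in \sig : \|f - D(E(f))\|_\X \leq \eps \} \big)
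    \leq 2^{R - c\,\eps^{-1/s}}
    \qquad \forall \, \eps \in (0,\eps_0).
  \end{equation}
\end{prop}

\begin{proof}
  The set in \eqref{eq:union} is covered by the at most $2^R$ balls of radius $\eps$
  centred in the range of $D$. This proves \eqref{eq:union}.

  Let $s > \sigma > s_0$, and let $\code$ be a codec. Then $\app^s(\code)$ is the union
  over $N \in \N$ of the sets
  $A_N := \{ f \in \sig : \|f - D_R(E_R(f))\|_\X \leq N R^{-s} \text{ for all } R \}$.
  For large $R$, Equation~\eqref{eq:union} with $\sigma$ in place of $s$ gives
  \[
    \PP^\ast(A_N) \leq 2^{R - c\,N^{-1/\sigma} R^{s/\sigma}},
  \]
  which tends to $0$ as $R \to \infty$. Hence $\PP^\ast(\app^s(\code)) = 0$.
  In particular $\app^s(\code) \neq \sig$, so $\sig$ admits no rate $s > s_0$.
  For $s < s_0$, (i) provides a codec with $\app^s(\code) = \sig$.
\end{proof}

\section{Two estimates in $\ell^2$}\label{sec:lemmas}

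Both proofs bound the indicator of an inequality $\sum_i t_i \leq M$ by an exponential
in $M - \sum_i t_i$, which factors over the coordinates.

\begin{lem}[Rounding]\label{lem:rounding}
  Let $r \in (0,2]$ and $M > 0$. Let $(w_\lambda)_{\lambda \in I}$ be countably many
  weights $w_\lambda \geq 1$ with $W := \sum_\lambda e^{-w_\lambda} < \infty$, and set
  \[
    U := \Big\{ u \in \R^I : \sum_{\lambda} w_\lambda |u_\lambda|^r \leq M \Big\},
    \qquad Z := U \cap \Z^I .
  \]
  Then every $u \in U$ lies within $\ell^2$-distance $\sqrt M$ of a point of $Z$, and
  $|Z| \leq e^{M + C_r W}$, where $C_r := \sum_{n \in \Z \setminus \{0\}} e^{1-|n|^r}$.
\end{lem}

\begin{proof}
  Round each entry of $u \in U$ towards zero. The result $z$ lies in $Z$, and
  $|u_\lambda - z_\lambda|^2 \leq \min\{1,|u_\lambda|\}^2 \leq |u_\lambda|^r$.
  Summing gives $\|u - z\|_{\ell^2}^2 \leq M$.

  The elements of $Z$ are finitely supported. Since
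  $w_\lambda |n|^r \geq w_\lambda + |n|^r - 1$ for integers $n \neq 0$,
  \[
    |Z| \leq \sum_{z \in Z} e^{M - \sum_\lambda w_\lambda |z_\lambda|^r}
        \leq e^M \prod_{\lambda} \sum_{n \in \Z} e^{-w_\lambda |n|^r}
        \leq e^M \prod_{\lambda} \big(1 + C_r e^{-w_\lambda}\big)
        \leq e^{M + C_r W}. \qedhere
  \]
\end{proof}

\begin{lem}[Coin tossing]\label{lem:coins}
  Let $\xi$ be uniformly distributed on $\{-1,1\}^n$, and let $y \in \R^n$. Then
  $\Pr\big( \|\xi - y\|_{\ell^2} \leq \tfrac12 \sqrt n \big) \leq 2^{-n/8}$.
\end{lem}

\begin{proof}
  At least one of the two values of $\xi_i$ has distance at least $1$ from $y_i$, so
  $\mathbb{E}\, 2^{-(\xi_i - y_i)^2} \leq \frac34 \leq 2^{-3/8}$.
  By Markov's inequality and independence, the probability is at most
  $\mathbb{E}\, 2^{n/4 - \|\xi - y\|_{\ell^2}^2} \leq 2^{n/4 - 3n/8}$.
\end{proof}

\section{Proof of the phase transition for Besov and Sobolev balls}\label{sec:balls}

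From now on, $\sig$ and $s^\ast = \tau/d$ are as in Theorem~\ref{thm:main}, and
$\X = L^2(\Omega)$. In the Sobolev case we put $q := 1$.

\subsection{Passing to wavelet coefficients}\label{sub:wavelets}

These are the three facts that we quote.

\begin{enumerate}[label=(F\arabic*)]
  \item \emph{Wavelets} \cite[Proposition~1.53, Theorems~1.61 and~1.64]{Triebel}.
        Daubechies wavelets of sufficiently high order, depending on $d,\tau,p$, form a
        real-valued orthonormal basis $(\psi_\lambda)_{\lambda \in \Lambda}$ of
        $L^2(\R^d)$. The indices of scale $j \geq 0$ are the triples
        $\lambda = (j,t,m)$ with $m \in \Z^d$ and $t \in T_j$, where
        $1 \leq |T_j| \leq 2^d$. The support of $\psi_\lambda$ lies in
        $2^{-(j-1)_+}(m + [-L,L]^d)$ for a fixed $L$.
        Write $x^{(j)}$ for the part of scale $j$ of a sequence
        $x \in \mathbb{C}^\Lambda$, and for $v \in (0,\infty]$ set
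        \[
          \|x\|_{b_v}
          := \Big\| \Big( 2^{jd(s^\ast + \frac12 - \frac1p)} \,
                          \|x^{(j)}\|_{\ell^p} \Big)_{j \geq 0} \Big\|_{\ell^v}.
        \]
        Then $x \mapsto \sum_\lambda x_\lambda \psi_\lambda$ is an isomorphism from
        $\{x : \|x\|_{b_v} < \infty\}$ onto $B^\tau_{p,v}(\R^d)$, and the series
        converges unconditionally in the sense of distributions.

  \item \emph{Bernstein's inequalities} \cite[Lemma~2.1]{BCD}.
        For $p \in [1,\infty]$, $\tau \in \N$ and $|\beta| \leq \tau$,
        \[
          \|\partial^\beta \Delta_j g\|_{L^p}
          \lesssim 2^{j\tau} \|\Delta_j g\|_{L^p}
          \lesssim \|g\|_{W^{\tau,p}(\R^d)} .
        \]
        Consequently,
        $B^\tau_{p,1}(\R^d) \hookrightarrow W^{\tau,p}(\R^d)
         \hookrightarrow B^\tau_{p,\infty}(\R^d)$.

  \item \emph{Extension} \cite[Chapter~VI, Theorem~5]{Stein}.
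        If $\Omega$ is a bounded Lipschitz domain, $p \in [1,\infty]$ and
        $\tau \in \N$, then there is a bounded extension operator
        $W^{\tau,p}(\Omega) \to W^{\tau,p}(\R^d)$.
\end{enumerate}

Let $\Lext_j$ be the set of indices of scale $j$ for which the support of
$\psi_\lambda$ meets $\Omega$, and $\Lint_j$ the set of those for which it is contained
in $\Omega$. Write $\Lext$ for the union of the sets $\Lext_j$, and $n_j := |\Lint_j|$.
Since $\Omega$ is bounded and contains a cube, there is $j_0 \geq 1$ with
\begin{equation}\label{eq:count}
  n_j \leq |\Lext_j| \lesssim 2^{jd} \quad \text{for } j \geq 0,
  \qquad
  n_j \gtrsim 2^{jd} \quad \text{for } j \geq j_0 .
\end{equation}
Put $\Gamma x := (\sum_\lambda x_\lambda \psi_\lambda)|_\Omega$. By orthonormality,
$\|\Gamma x\|_{L^2(\Omega)} \leq \|x\|_{\ell^2}$.

\begin{lem}\label{lem:sandwich}
  \begin{enumerate}[label=(\alph*)]
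    \item If $x$ is real and $\|x\|_{b_q}$ is sufficiently small,
          then $\Gamma x \in \sig$.
    \item Every $f \in \sig$ equals $\Gamma x$ for a real $x$ that is supported in
          $\Lext$ and satisfies $\|x\|_{b_\infty} \lesssim 1$.
  \end{enumerate}
\end{lem}

\begin{proof}
  The class $\sig$ contains $g|_\Omega$ for every real $g$ of sufficiently small norm
  in $B^\tau_{p,q}(\R^d)$, and every $f \in \sig$ has an extension $g$ with
  $\|g\|_{B^\tau_{p,\infty}(\R^d)} \lesssim 1$. This holds by definition in the Besov
  case, and by (F2) and (F3) in the Sobolev case. Now apply (F1).
  In (b), taking real parts of the coefficients and deleting those outside $\Lext$
  leaves $\Gamma x = f$ unchanged and does not increase $\|x\|_{b_\infty}$.
\end{proof}

\subsection{Construction of the codec}

\begin{prop}\label{prop:codec}
  The class $\sig$ is bounded in $L^2(\Omega)$ and admits every rate $s < s^\ast$.
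\end{prop}

\begin{proof}
  Let $s > (\frac1p - \frac12)_+$ and define $r$ by $\frac1r = s + \frac12$, so that
  $r < \min\{p,2\}$. Write $f \in \sig$ as $\Gamma x$ according to
  Lemma~\ref{lem:sandwich}(b). H\"older's inequality and \eqref{eq:count} give
  \begin{equation}\label{eq:holder}
    \|x^{(j)}\|_{\ell^r}
    \leq |\Lext_j|^{\frac1r - \frac1p} \, \|x^{(j)}\|_{\ell^p}
    \lesssim 2^{jd(s - s^\ast)} .
  \end{equation}

  Now suppose also that $s < s^\ast$. Such $s$ exist by the assumption on $\tau$, and it
  suffices to treat them. Give each $\lambda \in \Lext_j$ the weight
  $w_\lambda := 1 + jd$. By \eqref{eq:count} and \eqref{eq:holder},
  \[
    W = \sum_{\lambda \in \Lext} e^{-w_\lambda}
      \lesssim \sum_{j \geq 0} (2/e)^{jd} < \infty
    \qquad \text{and} \qquad
    \sum_{\lambda \in \Lext} w_\lambda |x_\lambda|^r \leq K,
  \]
  with $K > 0$ independent of $f$. In particular,
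  $\|f\|_{L^2(\Omega)} \leq \|x\|_{\ell^2} \leq \|x\|_{\ell^r} \leq K^{1/r}$.

  Given $R \in \N$, put $M := R/2$ and $\delta := (K/M)^{1/r}$, and apply
  Lemma~\ref{lem:rounding} to $u = x/\delta$. It shows that $f$ lies within distance
  \[
    \delta \sqrt M = K^{1/r} \, (R/2)^{-s}
  \]
  of the set $\Gamma(\delta Z)$, which does not depend on $f$ and has at most
  $e^{R/2 + C_r W}$ elements. As $e^{1/2} < 2$, this number is at most $2^R$ for all but
  finitely many $R$. For the remaining $R$, use the set $\{0\}$.
\end{proof}

\subsection{Construction of the measure}

\begin{prop}\label{prop:measure}
  There is a Borel probability measure $\PP$ on $\sig$ that satisfies
  \eqref{eq:smallball} for every $s > s^\ast$.
\end{prop}

\begin{proof}
  \textbf{Step 1} \emph{(The measure):}
  Let the $\xi_\lambda$ be independent uniform signs, and set
  \[
    f_\xi := \sum_{j \geq j_0} a_j \sum_{\lambda \in \Lint_j} \xi_\lambda \psi_\lambda,
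    \qquad \text{where} \quad
    a_j := \kappa \, j^{-2/q} \, 2^{-jd(s^\ast + \frac12)} .
  \]
  By \eqref{eq:count}, the coefficient sequence has $b_q$-norm
  $\lesssim \kappa \, \|(j^{-2/q})_{j \geq 1}\|_{\ell^q} \lesssim \kappa$.
  By Lemma~\ref{lem:sandwich}(a), we can fix $\kappa > 0$ so small that
  $f_\xi \in \sig$ for every choice of signs.
  Since $\sum_j a_j^2 n_j < \infty$, the series converges in $L^2(\Omega)$ uniformly in
  $\xi$. Thus $\xi \mapsto f_\xi$ is continuous for the product topology, and the law
  $\PP$ of $f_\xi$ is a Borel probability measure, concentrated on a compact subset
  of $\sig$.

  \medskip\noindent
  \textbf{Step 2} \emph{(Small balls):}
  Let $g \in L^2(\Omega)$ and $j \geq j_0$, and put
  $y_\lambda := \langle g,\psi_\lambda \rangle / a_j$ for $\lambda \in \Lint_j$.
  The interior wavelets are orthonormal in $L^2(\Omega)$, so Bessel's inequality gives
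  $\|f_\xi - g\|_{L^2(\Omega)}^2
   \geq a_j^2 \sum_{\lambda \in \Lint_j} (\xi_\lambda - y_\lambda)^2$.
  Hence, by Lemma~\ref{lem:coins},
  \begin{equation}\label{eq:onescale}
    \PP\big( \sig \cap \ball(g, \tfrac12 a_j \sqrt{n_j}) \big) \leq 2^{-n_j/8}.
  \end{equation}
  Let $s > s^\ast$. Since $a_j \sqrt{n_j} \gtrsim j^{-2/q} \, 2^{-jds^\ast}$, there is
  $\gamma > 0$ with $\frac12 a_j \sqrt{n_j} \geq \gamma \, 2^{-jds}$ for all
  $j \geq j_0$. Given $0 < \eps < \eps_0 := \gamma \, 2^{-j_0 ds}$, take the largest
  $j \geq j_0$ with $\eps \leq \gamma \, 2^{-jds}$.
  Maximality gives $n_j \gtrsim 2^{jd} \gtrsim \eps^{-1/s}$, so \eqref{eq:onescale}
  implies \eqref{eq:smallball}.
\end{proof}

Together with Proposition~\ref{prop:criterion}, this proves Theorems~\ref{thm:main}
and~\ref{thm:quant}.

\begin{rem*}
  If $q = \infty$, the factor $j^{-2/q}$ equals $1$, and Step~2 applies verbatim to
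  $s = s^\ast$. For these Besov balls, Theorem~\ref{thm:quant} thus holds at the
  critical exponent as well.
\end{rem*}

\appendix

\section{The optimal rate is attained}\label{sec:endpoint}

Theorems~4.1 and~4.2 of \cite{GKV} also assert that $\sig$ admits the rate $s^\ast$
itself. This follows by using Lemma~\ref{lem:rounding} twice instead of once.

\begin{prop}
  In the setting of Theorem~\ref{thm:main}, some codec has distortion
  $\mathcal{O}(R^{-s^\ast})$.
\end{prop}

\begin{proof}
  Fix $(\frac1p - \frac12)_+ < s_1 < s^\ast < s_2$ and put
  $\frac{1}{r_i} := s_i + \frac12$. Let $J \in \N$, write $f \in \sig$ as $\Gamma x$
  according to Lemma~\ref{lem:sandwich}(b), and set
  $u := 2^{Jd(s^\ast + \frac12)} x$. By \eqref{eq:holder},
  \[
    \|u^{(j)}\|_{\ell^{r_i}}^{r_i}
    \lesssim 2^{Jd} \cdot 2^{(j-J)\, d \, r_i (s_i - s^\ast)}
    \qquad \text{for } i = 1,2 .
  \]
  Give $\lambda \in \Lext_j$ the weight $w_\lambda := 1 + d\,(j-J)_+$.
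  Apply Lemma~\ref{lem:rounding} to the scales $j > J$ with exponent $r_1$, and to the
  scales $j \leq J$ with exponent $r_2$. In both cases the last factor above decays
  geometrically in $|j - J|$, so we can take $M \lesssim 2^{Jd}$ independently of $f$.
  Also $W \lesssim 2^{Jd}$, by \eqref{eq:count}.

  Joining the two parts, we obtain a set of at most $2^{C\,2^{Jd}}$ sequences, with $C$
  independent of $J$, that approximates every such $u$ with $\ell^2$-error
  $\lesssim 2^{Jd/2}$. After undoing the scaling and applying $\Gamma$, the error is
  $\lesssim 2^{-Jds^\ast}$. For large $R$, take the largest $J$ with
  $C \, 2^{Jd} \leq R$. For the remaining $R$, use the set $\{0\}$.
\end{proof}

\end{document}
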